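\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of LWP for 2D NLW with null forms]{A short proof of almost critical well-posedness for wave equations with null forms in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grigoryan and Nahmod proved that systems of wave equations on $\R^{1+2}$ with null-form nonlinearities, as well as the Ward wave map equation, are locally well-posed in the Fourier-Lebesgue spaces $\wh{H}_s^r$ for $1<r\leq 2$, $s>1+\frac1r$. We give a short, self-contained proof of both results in the full range. The symbol of a null form is bounded by the gradient of the phase, which is then used as the Jacobian of a substitution in one variable. This covers all null forms and all frequency interactions at once. No transfer principle, integrals over conics, or dyadic or angular decompositions are needed.
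\end{abstract}

\maketitle

\section{Introduction}
Let $\Box=\del_t^2-\Delta$. This note concerns the Cauchy problem
\begin{equation}\label{NLW}
 \Box u=\sN(u), \qquad (u,\del_t u)|_{t=0}=(f,g),
\end{equation}
for $u=(u^1,\dots,u^m):\R^{1+2}\to\R^m$. Each component of $\sN(u)$ is a linear combination of terms $Q(u^j,u^k)$, where $Q$ is one of Klainerman's null forms
\begin{equation}\label{forms}
 Q_0(u,v)=\del_tu\,\del_tv-\nabla u\cdot\nabla v,\qquad
 Q_{\mu\nu}(u,v)=\del_\mu u\,\del_\nu v-\del_\nu u\,\del_\mu v,
\end{equation}
with $0\leq\mu<\nu\leq2$ and $\del_0=\del_t$. The data are taken in $\sH_s=\wh{H}_s^r\times\wh{H}_{s-1}^r$, where
\[
 \|f\|_{\wh{H}_s^r}=\|\jb{\xi}^s\wh f\|_{L^{r'}},\qquad \frac1r+\frac1{r'}=1,\qquad \jb{\xi}=1+|\xi|.
\]
A geometric problem of a similar type is Ward's equation \cite{ward} for a map $J$ from $\R^{1+2}$ into $U(n)$ or $SU(n)$,
\begin{equation}\label{ward}
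 (J^{-1}J_t)_t-(J^{-1}J_x)_x-(J^{-1}J_y)_y=[J^{-1}J_t,J^{-1}J_y].
\end{equation}
Since $J^{-1}=J^*$, it is equivalent to
\begin{equation}\label{ward_null}
 \Box J=-J\,(Q_0+Q_{02})(J^*,J).
\end{equation}

For both problems the scaling critical exponent is $s=\frac2r$. In Sobolev spaces ($r=2$), Klainerman and Selberg \cite{KS} obtained local well-posedness (LWP) for $Q_0$ in the whole subcritical range $s>1$. The results of Zhou \cite{zhou} for $Q_{\mu\nu}$ and of Czubak \cite{czubak} for \eqref{ward} require $s>\frac54$. Gr\"unrock \cite{grunrock} showed that in three dimensions a gap of this kind can be closed by letting $r\to1$. Grigoryan and Nahmod \cite{GN} then did the same for \eqref{NLW} and \eqref{ward_null}, by proving LWP for $s>1+\frac1r$. For quadratic derivative nonlinearities without null structure, Grigoryan and Tanguay \cite{GT} obtained the range $s>1+\frac{3}{2r}$.

The proof in \cite{GN} first reduces the nonlinear estimate to free waves by a transfer principle. It then distinguishes the three types of null forms, and for each of them the elliptic, the low frequency hyperbolic and the high frequency hyperbolic interactions. These cases rest on the symbol bounds and the integrals over ellipses and hyperbolas computed by Foschi and Klainerman \cite[Sections 4 and 13]{FK}. The later proofs of such estimates that we know of, by Tesfahun \cite{tesfahun} and Pecher \cite[Section 3]{pecher}, take the same route. (Their estimates include the endpoint weight corresponding to $s=1+\frac1r$. This endpoint is not part of the theorems of \cite{GN}, and we do not treat it.)

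We show that none of these steps is needed. The results, which are Theorems 1.1 and 1.2 of \cite{GN}, are stated below with the meaning of well-posedness written out. The solution space $Z_{s,b}^r\subset C(\R,\wh{H}_s^r)\cap C^1(\R,\wh{H}_{s-1}^r)$ is the one used in \cite{GN}, and is recalled in Section \ref{sec2}. Given a compact interval $I\ni0$, a \emph{solution on $I$} is an element of $Z_{s,b}^r$ which takes the data and satisfies the equation in the sense of distributions in the interior of $I\times\R^2$.

\begin{theorem}[Null-form systems]\label{main}
Let $1<r\leq2$, $s>1+\frac1r$ and $\frac1r<b<1$. Then \eqref{NLW} is locally well-posed in $\sH_s$, in the following sense.
\begin{enumerate}
\item[(a)] For every $R>0$ there is $T>0$, depending continuously on $R$, such that all data with $\|(f,g)\|_{\sH_s}\leq R$ have a solution $u\in Z_{s,b}^r$ on $[-T,T]$. The map $(f,g)\mapsto u$ is Lipschitz from this ball into $Z_{s,b}^r$.
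\item[(b)] Two solutions on an interval $I$ with the same data coincide on $I$.
\item[(c)] If $u$ is a solution on $I$ and $(f,g)\in\sH_\sigma$ for some $\sigma>s$, then $(u,\del_tu)\in C(I,\sH_\sigma)$. In particular, Schwartz data give smooth solutions.
\end{enumerate}
\end{theorem}

Functions in $\wh{H}_s^r$ vanish at infinity, so a group valued map has to be measured by its difference from a constant.

\begin{theorem}[The Ward equation]\label{main_ward}
Let $r,s,b$ be as above, and let $J_\infty$ be any constant $n\times n$ matrix. Then {\upshape(a)--(c)} hold for \eqref{ward_null}, as an equation for $u=J-J_\infty$. Let $G=U(n)$ or $SU(n)$. If at $t=0$ the map $J$ takes values in $G$ and $J^*J_t$ in its Lie algebra, then $J$ takes values in $G$ on the whole interval of existence and solves \eqref{ward}.
\end{theorem}

The idea is as follows. Two free waves with frequencies $\eta$ and $\xi-\eta$ produce the time frequency $P(\eta)=\pm|\eta|\pm|\xi-\eta|$, and every null form contributes a factor $O(|\nabla P|)$. After H\"older's inequality, it remains to bound
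\[
 \int_{\R^2}|\nabla P(\eta)|\,h(P(\eta))\,\jb{\eta}^{-(s-1)r}\,d\eta,\qquad h\in L^1(\R).
\]
We write $|\nabla P|\leq|\del_1P|+|\del_2P|$. In each term one variable is integrated by substituting $P$ for it, and the other by using the weight. The second integral converges exactly when $s>1+\frac1r$.

\begin{remark}
Several ingredients are known. The reduction by H\"older's inequality is the $L^{r'}$ form of the usual Cauchy--Schwarz argument \cite{tao_mult}, as in \cite{grunrock,GT}. That null symbols vanish where $\nabla P$ does is the view of the null condition taken in the method of space-time resonances; see Pusateri and Shatah \cite{PS}. The closest argument we know of is that of Selberg \cite{selberg} for $r=2$. He integrates in a direction in which $P$ is monotone, after a Whitney decomposition in angle \cite[Section 3.3]{selberg}, and he proves a null form estimate which loses only the square root of the width of a frequency strip \cite[Theorem 2.3]{selberg}. The simplification here comes from keeping the exact Jacobians $\del_1P$ and $\del_2P$ in the integrand. No lower bound on them is then required, and two fixed directions serve for all frequencies.
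\end{remark}

Section \ref{sec2} introduces the spaces and reduces Theorem \ref{main} to one estimate, which is proved in Section \ref{sec3}. Section \ref{sec4} deals with the Ward equation. The linear estimate and the iteration, which are stated without proof in \cite{GN}, are proved in Appendix \ref{app} in the form we need. Apart from basic real and Fourier analysis, we use two classical facts. The first is M. Riesz's theorem that the Hilbert transform is bounded on $L^p(\R)$ for $1<p<\infty$. The second is \emph{linear uniqueness}: a distributional solution $w\in C^1(I,L^2)$ of $\Box w=0$ with zero data vanishes on $I$.

\section{The solution spaces, reduction to a null form estimate}\label{sec2}
Fix $r,s,b$ as in Theorem \ref{main}, and put $p=r'\in[2,\infty)$. Then
\begin{equation}\label{exps}
 br>1,\qquad (s-1)r>1,\qquad sr>2.
\end{equation}
Throughout, $\sigma\geq s$, and implicit constants may depend on $r,s,b,\sigma$ and the equation. We write $\wt u(\tau,\xi)$ for the space-time Fourier transform, and set
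\[
 \|u\|_{X_{\sigma,b}^r}=\|\jb{\xi}^\sigma\jb{|\tau|-|\xi|}^b\,\wt u\|_{L^p},\qquad
 \|u\|_{Z_{\sigma,b}^r}=\|u\|_{X_{\sigma,b}^r}+\|\del_tu\|_{X_{\sigma-1,b}^r}.
\]
The solution will lie in $Z_\sigma:=Z_{\sigma,b}^r$ and the nonlinearity in $Y_\sigma:=X_{\sigma-1,0}^r$. Thus
\[
 \|u\|_{Z_\sigma}\simeq\|\jb{\xi}^{\sigma-1}W\wt u\|_{L^p},\qquad \|F\|_{Y_\sigma}=\|\jb{\xi}^{\sigma-1}\wt F\|_{L^p},
\]
where
\[
 W(\tau,\xi)=AB^b,\qquad A=\jb{|\tau|+|\xi|},\qquad B=\jb{|\tau|-|\xi|}.
\]
Schwartz functions are dense in both spaces. Since $br>1$, H\"older's inequality in $\tau$ shows that $u\in Z_\sigma$ satisfies
\begin{equation}\label{trace}
 \sup_t\|(u,\del_tu)(t)\|_{\sH_\sigma}\lesssim\|u\|_{Z_\sigma},
\end{equation}
and then $(u,\del_tu)\in C(\R,\sH_\sigma)$ by density.

All nonlinear terms below are ordinary pointwise products. Indeed, $\jb{\xi}^{-s}B^{-b}\in L^r(\R^3)$ by \eqref{exps}, so $u\in Z_s$ has $\wt u\in L^1$, and is bounded and continuous. Moreover, $\jb{\xi}^{1-s}B^{-b}\in L^{2r}\cap L^\infty(\R^3)$ and $0\leq\frac12-\frac1p\leq\frac1{2r}$, so H\"older's inequality gives $Z_s\subset H^1(\R^3)$. In the same way $\sH_s\subset H^1\times L^2$. In particular, $Q(u,v)\in L^1(\R^3)$ for $u,v\in Z_s$.

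\begin{prop}\label{null_prop}
For each of the null forms \eqref{forms},
\begin{equation}\label{null}
 \|Q(u,v)\|_{Y_\sigma}\lesssim\|u\|_{Z_s}\|v\|_{Z_\sigma}+\|u\|_{Z_\sigma}\|v\|_{Z_s}.
\end{equation}
\end{prop}

By bilinearity, \eqref{null} implies that whenever $\|u\|_{Z_s},\|v\|_{Z_s}\leq M$,
\begin{equation}\label{N_bounds}
 \|\sN(u)\|_{Y_\sigma}\lesssim\jb{M}^2\|u\|_{Z_\sigma},\qquad
 \|\sN(u)-\sN(v)\|_{Y_s}\lesssim\jb{M}^2\|u-v\|_{Z_s}.
\end{equation}
(The square leaves room for the cubic term in \eqref{ward_null}.) By the contraction argument of Theorem \ref{gen_LWP}, these bounds imply Theorem \ref{main}.

\section{Proof of the null form estimate}\label{sec3}
We write $\Xi=(\tau,\xi)$ for the output frequency, and $\Xi_1=(\alpha,\eta)$, $\Xi_2=(\beta,\zeta)=\Xi-\Xi_1$ for the input frequencies. For $K,\phi,\psi\geq0$, H\"older's inequality in $\Xi_1$ followed by Fubini's theorem gives
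\begin{equation}\label{holder}
 \Big\|\int K(\Xi_1,\Xi_2)\phi(\Xi_1)\psi(\Xi_2)\,d\Xi_1\Big\|_{L^p_\Xi}
 \leq\esssup_{\Xi}\Big(\int K(\Xi_1,\Xi_2)^r\,d\Xi_1\Big)^{\frac1r}\|\phi\|_{L^p}\|\psi\|_{L^p}.
\end{equation}
The integral on the right will be controlled by the next lemma.

\begin{lemma}\label{subst}
Let $a>1$, let $\xi=(\xi_1,\xi_2)$ with $\xi_1\xi_2\neq0$, and let
\[
 P(\eta)=\epsilon|\eta|+\epsilon'|\xi-\eta|,\qquad \epsilon,\epsilon'\in\{-1,1\}.
\]
Then for every Borel function $h\geq0$ on $\R$,
\[
 \int_{\R^2}|\nabla P(\eta)|\,h(P(\eta))\,\jb{\eta}^{-a}\,d\eta\leq\frac{12}{a-1}\|h\|_{L^1}.
\]
\end{lemma}

\begin{proof}
With $\zeta=\xi-\eta$ we have
\begin{equation}\label{gradP}
 \nabla P(\eta)=\epsilon\frac{\eta}{|\eta|}-\epsilon'\frac{\zeta}{|\zeta|}.
\end{equation}
Fix $\eta_2\notin\{0,\xi_2/2,\xi_2\}$. Then $P$ is smooth in $\eta_1$. At a zero of $\del_1P$ we have $\eta_1^2|\zeta|^2=\zeta_1^2|\eta|^2$, that is,
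\[
 \eta_1^2(\xi_2-\eta_2)^2-(\xi_1-\eta_1)^2\eta_2^2=0.
\]
This is a quadratic equation for $\eta_1$ with leading coefficient $\xi_2(\xi_2-2\eta_2)\neq0$. So the line splits into at most three intervals on which $P$ is strictly monotone, and substitution gives
\[
 \int_\R|\del_1P|\,h(P)\,d\eta_1\leq3\|h\|_{L^1}.
\]
The same holds with the two coordinates exchanged. It remains to use
\[
 |\nabla P|\jb{\eta}^{-a}\leq|\del_1P|\jb{\eta_2}^{-a}+|\del_2P|\jb{\eta_1}^{-a},\qquad \int_\R\jb{x}^{-a}\,dx=\frac2{a-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{null_prop}]
We have
\[
 \wt{Q(u,v)}(\Xi)=\int q(\Xi_1,\Xi_2)\,\wt u(\Xi_1)\,\wt v(\Xi_2)\,d\Xi_1,
\]
where $q$ is a symmetric or antisymmetric bilinear form on $\R^3$ with $q(\Xi,\Xi)=0$ for $|\tau|=|\xi|$. Since $\jb{\xi}^{\sigma-1}\lesssim\jb{\eta}^{\sigma-1}+\jb{\zeta}^{\sigma-1}$, by symmetry it is enough to estimate the contribution of $\jb{\zeta}^{\sigma-1}$. We apply \eqref{holder} with
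\[
 \phi=\jb{\eta}^{s-1}W|\wt u|,\qquad \psi=\jb{\zeta}^{\sigma-1}W|\wt v|,\qquad
 K=\frac{|q(\Xi_1,\Xi_2)|}{\jb{\eta}^{s-1}W(\Xi_1)W(\Xi_2)},
\]
and have to show that $\int K^r\,d\Xi_1\lesssim1$ for almost every $\Xi$.

For unit vectors $\omega,\omega'\in\R^2$, the null condition gives
\begin{equation}\label{angle}
 \big|q\big((1,\omega),(1,\omega')\big)\big|=\big|q\big((1,\omega),(0,\omega'-\omega)\big)\big|\lesssim|\omega-\omega'|.
\end{equation}
Any frequency with $\eta\neq0$ is a combination of two null vectors of this form:
\begin{equation}\label{split}
 (\alpha,\eta)=\sum_{\epsilon=\pm1}\frac{\alpha+\epsilon|\eta|}{2}\Big(1,\epsilon\frac{\eta}{|\eta|}\Big),
 \qquad\text{and}\qquad
 \big|\alpha+\epsilon|\eta|\big|\leq\frac{W(\alpha,\eta)}{\jb{\alpha-\epsilon|\eta|}^{b}}.
\end{equation}
To see the inequality, note that the two numbers $\jb{\alpha\pm|\eta|}$ are the values of $A$ and $B$ at $(\alpha,\eta)$, in some order, and that $BA^b\leq AB^b=W$ because $B\leq A$ and $b<1$.

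We expand both arguments of $q$ by \eqref{split}. By \eqref{angle} and \eqref{gradP},
\[
 K\lesssim\sum_{\epsilon,\epsilon'}\frac{|\nabla P(\eta)|}{\jb{\eta}^{s-1}\jb{\alpha-\epsilon|\eta|}^b\jb{\tau-\alpha-\epsilon'|\zeta|}^b},
\]
where $P$ is the function of Lemma \ref{subst} with the signs $\epsilon,\epsilon'$. Let $H=\jb{\cdot}^{-br}*\jb{\cdot}^{-br}$, which is in $L^1(\R)$ since $br>1$. As $|\nabla P|\leq 2$, we have $|\nabla P|^r\leq2|\nabla P|$. Integrating first in $\alpha$, we obtain
\[
 \int K^r\,d\alpha\,d\eta\lesssim\sum_{\epsilon,\epsilon'}\int_{\R^2}|\nabla P(\eta)|\,H(\tau-P(\eta))\,\jb{\eta}^{-(s-1)r}\,d\eta\lesssim\|H\|_{L^1}
\]
whenever $\xi_1\xi_2\neq0$, by Lemma \ref{subst} with $h=H(\tau-\cdot)$ and $a=(s-1)r>1$.
\end{proof}

\section{The Ward equation: the cubic term and the constraint}\label{sec4}
The additional factor in \eqref{ward_null} is handled by one more application of \eqref{holder}.

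\begin{lemma}\label{product}
We have $\|wF\|_{Y_\sigma}\lesssim\|w\|_{Z_s}\|F\|_{Y_\sigma}+\|w\|_{Z_\sigma}\|F\|_{Y_s}$.
\end{lemma}

\begin{proof}
Let $(\alpha,\eta)$ be the frequency of $w$. We have
\[
 \jb{\xi}^{\sigma-1}\lesssim\jb{\eta}^{-s}\cdot\jb{\eta}^s\jb{\zeta}^{\sigma-1}+\jb{\zeta}^{-s}\cdot\jb{\eta}^\sigma\jb{\zeta}^{s-1},
\]
since the first term suffices when $|\eta|\leq|\zeta|$ and the second when $|\zeta|\leq|\eta|$. Now apply \eqref{holder} with the kernels $\jb{\eta}^{-s}\jb{|\alpha|-|\eta|}^{-b}$ and $\jb{\zeta}^{-s}\jb{|\alpha|-|\eta|}^{-b}$. Both are bounded in $L^r_{\alpha,\eta}$, uniformly in $\Xi$, because $br>1$ and $sr>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_ward}]
Put $S=(Q_0+Q_{02})(u^*,u)$. Equation \eqref{ward_null} reads $\Box u=\sN(u)$ with $\sN(u)=-(J_\infty+u)S$. Our norms are invariant under complex conjugation. So Proposition \ref{null_prop}, Lemma \ref{product} and multilinearity give \eqref{N_bounds}, and (a)--(c) follow from Theorem \ref{gen_LWP}.

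Now let $u$ be a solution on $I$ with group valued data. Letting $|x|\to\infty$ shows that $J_\infty$ is unitary. Hence $V=J^*J-\mathrm{Id}$ lies in $C^1(\R,L^2)$, and it has zero data. The matrix $Q_0(J^*,J)$ is Hermitian and $Q_{02}(J^*,J)$ is skew-Hermitian, so $2Q_0(J^*,J)=S+S^*$. Therefore, in the interior of $I\times\R^2$,
\[
 \Box V=(\Box J^*)J+J^*\Box J+2Q_0(J^*,J)=-S^*V-VS.
\]
The product rule is justified by mollification, since $J\in H^1_{\mathrm{loc}}\cap L^\infty$ and $\Box J\in L^1$.

Let $\Psi(U)=-L_T(S^*U+US)$, where $L_T$ is the Duhamel operator of Lemma \ref{linear}. As $V$ is a polynomial in $u$ and $u^*$, Lemmas \ref{product} and \ref{linear} show that $\Psi(V)\in Z_s$. They also show that $\Psi$ has norm at most $\frac12$ on $Z_s$ if $T$ is small in terms of $\|S\|_{Y_s}$. Thus $\Psi^k(V)\to0$ in $Z_s$. By linear uniqueness and induction, each $\Psi^k(V)$ equals $V$ on $I\cap[-T,T]$, so $V=0$ there. Repeating this step with the same $T$ shows that $J$ is unitary on $I$, and hence solves \eqref{ward}.

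If $G=SU(n)$, write $\det J=e^{i\theta}$ with $\theta$ continuous on $I\times\R^2$ and $\theta|_{t=0}=0$. Then $i\del_\mu\theta=\tr(J^{-1}\del_\mu J)\in C(I,L^2)$, and $\del_t\theta|_{t=0}=0$. The trace of \eqref{ward} says that $\Box\theta=0$, so $\theta=0$.
\end{proof}

\appendix

\section{The linear estimate and the iteration}\label{app}
Fix a real $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$, and let $D=\sqrt{-\Delta}$. For $0<T\leq1$ and Schwartz $F$, set
\begin{align*}
 u_0(t)&=\chi(t)\Big(\cos(tD)f+\frac{\sin(tD)}{D}g\Big),\\
 L_TF(t)&=\int_0^t\chi\Big(\frac{t-t'}{T}\Big)\frac{\sin((t-t')D)}{D}F(t')\,dt'.
\end{align*}
Placing the cutoff on $t-t'$ is a known device (cf. \cite[Section 2.6]{tao_book}). Since $Y_\sigma$ carries no weight in $\tau$, it reduces the estimate for $L_T$ to a pointwise bound on a multiplier.

\begin{lemma}\label{linear}
We have
\[
 \|u_0\|_{Z_\sigma}\lesssim\|(f,g)\|_{\sH_\sigma},\qquad \|L_TF\|_{Z_\sigma}\lesssim T^{1-b}\|F\|_{Y_\sigma}.
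\]
Thus $L_T$ extends to $Y_\sigma$. For $F\in Y_\sigma$, the function $u=u_0+L_TF$ has data $(f,g)$ and satisfies $\Box u=F$ for $|t|<T$.
\end{lemma}

\begin{proof}
From $(TB)^b\leq1+TB$ and $AB\leq2A+|\tau^2-|\xi|^2|$ we get
\begin{equation}\label{W_bound}
 W\leq3T^{-b}\big(\jb{\xi}+|\tau|+T\,|\tau^2-|\xi|^2|\big).
\end{equation}
Fix $\xi\neq0$ and let $y(t)=\wh{u_0}(t,\xi)$. The functions $\jb{\xi}y$, $y'$ and $y''+|\xi|^2y$ are supported in $[-2,2]$ and bounded by a constant times $\jb{\xi}|\wh f(\xi)|+|\wh g(\xi)|$. By \eqref{W_bound} with $T=1$ and the Hausdorff--Young inequality, $\|W\wt{u_0}(\cdot,\xi)\|_{L^p_\tau}$ obeys the same bound. Multiplying by $\jb{\xi}^{\sigma-1}$ and taking the $L^p_\xi$ norm gives the first estimate.

Next, let $\one_\pm$ be the indicator function of $\{\pm t>0\}$, and let $k_\pm(t)=\pm\one_\pm\,\chi(t/T)\sin(t|\xi|)/|\xi|$. Then $\wh{L_TF}(\cdot,\xi)=\sum_\pm k_\pm*\big(\one_\pm\wh F(\cdot,\xi)\big)$, and hence
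\[
 \wt{L_TF}(\tau,\xi)=\sum_\pm\wh{k_\pm}(\tau)\,\wt{\one_\pm F}(\tau,\xi).
\]
The functions $\jb{\xi}k_\pm$ and $k_\pm'$ are uniformly bounded and supported in $[-2T,2T]$, so their $L^1$ norms are $O(T)$. Also,
\[
 k_\pm''+|\xi|^2k_\pm=\delta_0\pm\one_\pm\Big(\frac2T\chi'(t/T)\cos(t|\xi|)+\frac1{T^2}\chi''(t/T)\frac{\sin(t|\xi|)}{|\xi|}\Big)
\]
is a measure of total variation $O(1)$, because $|\sin(t|\xi|)|\leq|t||\xi|$. So \eqref{W_bound} gives $W|\wh{k_\pm}|\lesssim T^{1-b}$. On the Fourier side, multiplication by $\one_\pm$ is a linear combination of the identity and the Hilbert transform in $\tau$. Thus $\|\one_\pm F\|_{Y_\sigma}\lesssim\|F\|_{Y_\sigma}$ by M. Riesz's theorem, and the second estimate follows.

For Schwartz $F$ the last assertion is Duhamel's formula, since both cutoffs equal $1$ when $|t|\leq T$. The general case follows by density and \eqref{trace}.
\end{proof}

What remains is the standard contraction argument.

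\begin{theorem}\label{gen_LWP}
Let $\sN(u)$ be a polynomial in the real and imaginary parts of $u$ and its first derivatives, which satisfies \eqref{N_bounds} for every $\sigma\geq s$. Then {\upshape(a)--(c)} of Theorem \ref{main} hold for the equation $\Box u=\sN(u)$.
\end{theorem}

\begin{proof}
(a) Let $\Phi(u)=u_0+L_T\sN(u)$. By Lemma \ref{linear}, $\|u_0\|_{Z_s}\leq CR$. Take
\[
 M\geq2CR,\qquad T=c\,\jb{M}^{-2/(1-b)}.
\]
If $c$ is small, then by Lemma \ref{linear} and \eqref{N_bounds}, $\Phi$ maps the ball $\|u\|_{Z_s}\leq M$ into itself with Lipschitz constant at most $\frac12$. Its fixed point is a solution on $[-T,T]$, and is real if the data and $\sN$ are. The fixed points $u,v$ for two pairs of data, with free parts $u_0,v_0$, satisfy $\|u-v\|_{Z_s}\leq2\|u_0-v_0\|_{Z_s}$. With $M=2CR$, this proves (a).

(b) Let $v_1,v_2$ be solutions on $I$ with the same data. By \eqref{trace} we can choose $R$ to bound the $\sH_s$ norms of $(v_j,\del_tv_j)(t)$ for all $t$. Choose $M$ and $T$ as above, with $M\geq\|v_j\|_{Z_s}$ in addition. If $w\in Z_s$ equals $v_j$ on $I\cap[-T,T]$, then so does $\Phi(w)$, by linear uniqueness. The iterates $\Phi^k(v_j)$ therefore all equal $v_j$ there, and they converge to the fixed point of $\Phi$. So both $v_1$ and $v_2$ equal the fixed point on $I\cap[-T,T]$. The $Z_s$ norm is invariant under time translations, so this step can be repeated with the same $T$ until $I$ is covered.

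(c) Choose $R$ and $M$ for the solution $u$ as in (b). After decreasing $c$ in terms of $\sigma$, we have
\[
 \|\Phi(w)\|_{Z_\sigma}\leq\|u_0\|_{Z_\sigma}+\tfrac12\|w\|_{Z_\sigma}\qquad\text{for }\|w\|_{Z_s}\leq M.
\]
The iterates $\Phi^k(0)$ are thus bounded in $Z_\sigma$, and by Fatou's lemma on the Fourier side the fixed point lies in $Z_\sigma$. It equals $u$ on $I\cap[-T,T]$, so $(u,\del_tu)$ is continuous there with values in $\sH_\sigma$. As $T$ does not depend on the $\sH_\sigma$ norm of the data, finitely many such steps cover $I$. For Schwartz data this holds for every $\sigma$, and the equation then gives smoothness in $t$ as well.
\end{proof}

\end{document}
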